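\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal V}
\newcommand{\Hor}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\bD}{\mathbf D}
\newcommand{\Lie}{\mathcal L}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Aut}{\operatorname{Aut}}

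\title[Extremal metrics from optimal symplectic connections]{A short construction of extremal metrics from optimal symplectic connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Ortu's theorem that an optimal symplectic connection on a fibration with analytically K-semistable fibres, together with a twisted cscK metric on the base, produces cscK metrics in adiabatic classes. We also prove its extremal version. After a change of variables the equation extends smoothly across the adiabatic limit. A single identity then gives both the approximate solutions and, by duality, the estimate that makes them exact. We make explicit a condition on the degeneration which the original proof also uses, and we show that the theorem fails without it.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi_Y:(Y,H_Y)\to(B,L)$ be a holomorphic submersion of projective manifolds with connected fibres, where $L$ is ample and $H_Y$ is relatively ample. We look for extremal K\"ahler metrics in the \emph{adiabatic classes}
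\[
c_1(H_Y)+kc_1(L),\qquad k\gg0 .
\]
Ortu \cite{Ortu} constructed such metrics when the fibres need not have constant scalar curvature K\"ahler (cscK) metrics, but degenerate to manifolds that do. The purpose of this paper is to give a simpler proof of her theorem.

The model is Hong's theorem on projective bundles \cite{Hong}. There a Hermite--Einstein metric selects a Fubini--Study metric on every fibre, and this choice is combined with a cscK metric on the base and then perturbed. The general theorem has the same three ingredients: metrics on the fibres, an equation that selects among them, and a metric on the base.

\subsection*{Optimal symplectic connections}
Suppose that $Y\to B$ degenerates to a fibration $(X,H)\to B$, and that $\omega_X\in c_1(H)$ is cscK on each fibre. We view the degeneration as a path $J_s$ of complex structures on a fixed manifold, and write $v$ for the fibrewise derivative of this path at $s=0$. As in \cite{Ortu}, the automorphism groups of the fibres of $X$ are assumed to have constant dimension, so that the fibrewise holomorphy potentials of mean zero form a vector bundle $E\to B$. Given a K\"ahler metric $\omega_B\in c_1(L)$ and $\lambda>0$, put
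\begin{equation}\label{eq:hEhB}
h_E=p_E(\Theta)+\frac\lambda2\nu,\qquad h_B=\Scal(\omega_B)-\Lambda_{\omega_B}\alpha_{WP}.
\end{equation}
Here $p_E$ is the projection to $E$, $\Theta$ is a curvature quantity of $\omega_X$, $\nu$ is quadratic in $v$, and $\alpha_{WP}$ is the Weil--Petersson form of the moduli map $q$ of $X\to B$. These are recalled in Section~\ref{sec:osc}. The form $\omega_X$ is an \emph{optimal symplectic connection} if $h_E=0$, and an \emph{extremal symplectic connection} if $h_E$ generates a vector field that is holomorphic for all $J_s$. The metric $\omega_B$ is \emph{twisted cscK} if $h_B$ is constant, and \emph{twisted extremal} if $h_B$ is a holomorphy potential.

These equations see $Y$ only through $v$, so $v$ has to represent $Y$ in some sense. We call the degeneration \emph{faithful} if every vertical infinitesimal symmetry of $(X,v)$ preserves all the $J_s$ (Definition~\ref{def:faithful}). We prove that this holds when $J_s$ is the Kuranishi deformation of $X$ along the ray $sv$ (Proposition~\ref{prop:ray}).

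The proof in \cite{Ortu} uses faithfulness to invert the linearised equation. It is asserted there for every degeneration \cite[Lemma 5.7, Proposition 5.8]{Ortu}, but the argument only controls the first derivative at $s=0$. Example~\ref{ex:MU} shows that for an arbitrary degeneration both this assertion and the existence theorem can fail. We therefore include faithfulness in the statements. They cover every degeneration to which the argument of \cite{Ortu} applies.

\subsection*{Extremal metrics on the total space}
Fix a faithful degeneration of $Y\to B$ to $X\to B$. The following are Theorems 1.1 and 1.2 of \cite{Ortu}.

\begin{theorem}\label{thm:1}
Suppose that $\Aut(Y,H_Y)$ and $\Aut(q)$ are discrete, that $\omega_X$ is an optimal symplectic connection and that $\omega_B$ is twisted cscK. Then $c_1(H_Y)+kc_1(L)$ contains a cscK metric for all $k\gg0$.
\end{theorem}

When there are automorphisms we assume, as in \cite[\S5.5]{Ortu}, that the data are invariant under a maximal torus containing the extremal vector fields. This is condition (I) of \S\ref{sec:aut}.

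\begin{theorem}\label{thm:2}
Suppose that $\omega_X$ is an extremal symplectic connection, that $\omega_B$ is twisted extremal and that \textup{(I)} holds. If the automorphisms of $q$ lift to $(Y,H_Y)$, then $c_1(H_Y)+kc_1(L)$ contains an extremal metric for all $k\gg0$.
\end{theorem}

The case $Y=X$ is due to Dervan and Sektnan \cite{DS}. It followed work of Hong \cite{Hong} and Br\"onnle \cite{Bronnle} on projective bundles, and of Fine \cite{Fine,Fine2} and Dervan--Sektnan \cite{DSfib} on fibres without automorphisms. The proof in \cite{Ortu} develops a relative Kuranishi theory and computes the linearisation of $\nu$. It takes the linearisations of $p_E(\Theta)$ and $h_B$ from \cite{DS,DSfib}, and it relies on Fine's estimates for metrics with a growing base. We use none of these results. Our proof has three steps, with $t=k^{-1/2}$.

\begin{enumerate}[label=(\roman*)]
\item The metric blows up as $t\to0$, but its inverse and its Levi-Civita connection extend smoothly across $t=0$. This gives a G\aa rding inequality in fixed Sobolev norms. After a change of variables, it also turns the extremal equation into an equation $F(t,x)=0$ that is smooth at $t=0$, where the hypotheses provide a solution.
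\item The derivative of $F$ at that solution is a limit of rescaled Lichnerowicz operators $\D^*\D$; this is the identity \eqref{eq:key}. It is therefore triangular, with diagonal entries of the form $-P^*P$, and it is surjective. So the equation can be solved to any order in $t$.
\item The same surjectivity bounds the spectrum of $\D^*\D$ from below, by duality. A contraction argument finishes the proof.
\end{enumerate}

Several ingredients are borrowed. The scheme of solving to high order and then correcting, with a polynomial bound on the inverse, is that of \cite{Hong,Fine}. The splitting of the function space, and the idea of reading the linearisation on $E$ from the quadratic form of $\D^*\D$, come from \cite{DS}. The coupling $s^2=\lambda k^{-1}$ is Ortu's. The fibrewise cscK potentials of \S\ref{sec:rescaled} are the geodesics generated by holomorphic vector fields, used on fibrations by Hallam \cite{Hallam}. Convergence of the Levi-Civita connection in an adiabatic limit is well known in index theory \cite[Chapter 10]{BGV}, and proving a uniform estimate by contradiction is standard in gluing problems \cite[Chapter 8]{Sz}. The simplification comes from combining them in (i)--(iii).

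\subsection*{Outlook}
For a degeneration that is not faithful, existence should depend on terms of higher order in $s$. Ortu and Sektnan \cite{OS1} solve a problem of this kind for projectivised semistable bundles. The role of the stabiliser of $v$ in the deformation theory of optimal symplectic connections is described in \cite{OS2}.

\subsection*{Outline}
Section~\ref{sec:prelim} lists the standard facts that we use. Section~\ref{sec:osc} defines the terms in \eqref{eq:hEhB}. Section~\ref{sec:sym} treats faithfulness and automorphisms. Section~\ref{sec:main} contains the analysis and the proof of the theorems. References to \cite{Ortu} follow the numbering of its first arXiv version.

\section{Preliminaries}\label{sec:prelim}

All functions are real. We omit the factors of $2\pi$ in curvature forms.

\subsection{Extremal K\"ahler metrics}
Let $(J,\omega)$ be a K\"ahler structure on a compact manifold, with metric $g$. A function $\varphi$ has Hamiltonian vector field $\xi_\varphi=J\nabla\varphi$, with $\iota_{\xi_\varphi}\omega=-d\varphi$. Put $\D\varphi=\Lie_{\xi_\varphi}J$. Since $\nabla J=0$,
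\begin{equation}\label{eq:hess}
g((\D\varphi)Z,W)=\Hess\varphi(JZ,JW)-\Hess\varphi(Z,W),
\end{equation}
so $\D\varphi$ is a symmetric endomorphism. It is the real form of $\bar\partial\nabla^{1,0}\varphi$, and we scale the norm on endomorphisms so that the two have the same length. The Lichnerowicz operator $\D^*\D$ is self-adjoint and elliptic of order four. Its kernel consists of the \emph{holomorphy potentials}, the functions $h$ with $\xi_h$ holomorphic. The metric is \emph{extremal} if $\Scal(\omega)$ is such a function.

If $h$ is a holomorphy potential and $\varphi$ is $\xi_h$-invariant, then
\[
h_\varphi=h-\tfrac12(J\xi_h)\varphi=h+\tfrac12\langle\nabla h,\nabla\varphi\rangle
\]
is a Hamiltonian of the same vector field for $\omega+\ddb\varphi$. The variation formula for scalar curvature \cite[\S4.1]{Sz} then gives
\begin{equation}\label{eq:lin}
\frac d{d\sigma}\Big|_{0}\big(\Scal(\omega+\sigma\ddb\varphi)-h_{\sigma\varphi}\big)
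=-\D^*\D\varphi+\tfrac12\big\langle\nabla(\Scal(\omega)-h),\nabla\varphi\big\rangle .
\end{equation}

We also recall that on a projective manifold a holomorphic vector field lifts to an ample line bundle if and only if it has a zero, and that a holomorphic Killing field with a zero is Hamiltonian \cite{LS}.

\subsection{Scalar curvature as a moment map}
Let $J_s$ be a path of complex structures compatible with a fixed form $\omega$, in complex dimension $m$. By Fujiki \cite{Fujiki} and Donaldson \cite{Don}, there is a universal constant $c\ne0$ such that for every function $f$
\begin{equation}\label{eq:moment}
\frac d{ds}\int f\,\Scal(\omega,J_s)\,\omega^m=c\int\langle J_s\Lie_{\xi_f}J_s,\dot J_s\rangle\,\omega^m .
\end{equation}

\begin{lemma}\label{lem:first}
Let $(J_s,\omega_s)$ be a path of K\"ahler structures with $[\omega_s]$ constant and $(J_0,\omega_0)$ cscK. Then $\partial_s|_0\Scal(\omega_s,J_s)$ is orthogonal to $\ker\D$.
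\end{lemma}

\begin{proof}
Pulling back by an isotopy does not change this derivative, because the scalar curvature at $s=0$ is constant. By Moser's theorem we may thus assume that $\omega_s=\omega_0$. Now apply \eqref{eq:moment} to $f\in\ker\D$.
\end{proof}

\subsection{Elliptic operators in families}
Write $\|\cdot\|_l$ for a fixed Sobolev norm $L^2_l$ on a compact manifold. We use two standard facts.
\begin{enumerate}[label=(E\arabic*)]
\item If a smooth family of self-adjoint strongly elliptic operators has kernels of constant dimension, then the projections to the kernels and the Green operators depend smoothly on the parameters \cite[\S7.1]{Kodaira}.
\item If $A_y$ is a smooth family of second-order operators with injective symbol, then $\|\varphi\|_2\le C(\|A_y\varphi\|_0+\|\varphi\|_0)$, with $C$ locally uniform in $y$.
\end{enumerate}

\section{Optimal symplectic connections}\label{sec:osc}

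Let $\pi:M\to B$ be the smooth fibration underlying $X\to B$, and let $m$ and $n$ be the complex dimensions of the fibres and of the base. We omit pullbacks by $\pi$.

A relatively K\"ahler form $\omega$ splits $TM$ into the vertical bundle $\V$ and its $\omega$-orthogonal complement $\Hor\cong\pi^*TB$. Accordingly $\omega=\omega_\V+\omega_\Hor$. The horizontal lift $Z^\sharp$ of a vector field on $B$ satisfies $(\Lie_{Z^\sharp}\omega)|_\V=0$, so parallel transport preserves the symplectic forms of the fibres. A subscript $\V$ on an operator means that it is taken fibrewise.

\subsection{Splitting of the function space}
Let $\widehat S$ be the scalar curvature of the fibres of $(X,\omega_X)$. Let $E_b$ be the space of holomorphy potentials of mean zero on the fibre $X_b$. Its dimension is constant by assumption. By (E1), the $E_b$ form a vector bundle $E$, and there is a fibrewise orthogonal splitting
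\[
C^\infty(M)=C^\infty(B)\oplus C^\infty(E)\oplus C^\infty(R)
\]
in which $\D_\V^*\D_\V$ is bijective on the last summand. We write $f=f_B+f_E+f_R$, and $p_B$, $p_E$ for the first two projections. For $f\in C^\infty(E)$, the symbol $\xi_f$ denotes the vertical vector field that is Hamiltonian on each fibre. For $f\in C^\infty(B)$, it denotes the Hamiltonian field on $(B,\omega_B)$.

\subsection{The curvature terms}
Let $\rho$ be the curvature of the metric induced on $\det\V$ by a relatively K\"ahler form $\omega$. For a K\"ahler form $\beta$ on $B$ put
\[
\Theta(\omega,\beta)=\Delta_\V(\Lambda_\beta\omega_\Hor)+\Lambda_\beta\rho_\Hor,
\qquad \Delta_\V=-\Lambda_\V\ddb ,
\]
and let $\Theta=\Theta(\omega_X,\omega_B)$ on $X$. In \cite{DS,Ortu}, $\omega_\Hor$ is replaced by the symplectic curvature. The two differ by a form on $B$, which does not affect $\Theta$.

Normalise fibre integrals by the volume of a fibre. The Weil--Petersson form is
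\[
\alpha_{WP}=\frac{\widehat S}{m+1}\int_{X/B}\omega_X^{m+1}-\int_{X/B}\rho\wedge\omega_X^m=-\int_{X/B}\rho_\Hor\wedge\omega_\V^m .
\]
The second equality follows by separating horizontal and vertical parts and using $m\rho_\V\wedge\omega_\V^{m-1}=\widehat S\omega_\V^m$. Hence
\begin{equation}\label{eq:WP}
p_B(\Theta)=-\Lambda_{\omega_B}\alpha_{WP}.
\end{equation}

\subsection{Degenerations}
A degeneration of $Y\to B$ to $X\to B$ will be presented as a smooth family $(J_s,\omega_s)$ on $M$, for small real $s$, with the following properties.
\begin{enumerate}[label=(D\arabic*)]
\item Each $J_s$ is a complex structure for which $\pi$ is holomorphic, and $\omega_s\in c_1(H)$ is relatively K\"ahler for $J_s$. We have $(M,J_0,\omega_0)=(X,\omega_X)$, and $(M,J_s,[\omega_s])\cong(Y,c_1(H_Y))$ over $B$ for $s\neq0$.
\item The restriction of $\omega_s$ to the fibres does not depend on $s$.
\item On every fibre, $v=\partial_s|_0(J_s|_\V)$ is $L^2$-orthogonal to $\D_\V\psi$ and $J_0\D_\V\psi$ for all functions $\psi$.
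\end{enumerate}
The setting of \cite{Ortu} is the case where $\omega_s=\omega_X$ for all $s$. There (D3) holds because $v$ is a harmonic first-order deformation.

\begin{remark}
Every smooth degeneration $\mathcal X\to B\times S$ over a disc has such a presentation. Extend $\omega_X$ to a curvature form of the polarisation of $\mathcal X$. Parallel transport along the real axis of $S$ gives (D1) and (D2). Adding $\ddb(f_1\operatorname{Re}s+f_2\operatorname{Im}s)$ to the extension changes $v$ by $\frac12(J_0\D_\V f_1+\D_\V f_2)$. So (D3) can be arranged by a fibrewise orthogonal projection, which is smooth by (E1).
\end{remark}

By \eqref{eq:moment} and (D3), the fibrewise scalar curvature has no linear term in $s$. Its mean over each fibre is $\widehat S$. Therefore
\begin{equation}\label{eq:nu}
\Scal_\V(\omega_s,J_s)=\widehat S+\frac{s^2}2(\nu+r)+O(s^3),\qquad \nu\in C^\infty(E),\ r\in C^\infty(R).
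\end{equation}
This expansion defines $\nu$, in agreement with \cite[\S3.3]{Ortu}. By \eqref{eq:moment}, the pairing of $\nu$ with $f\in E_b$ is $c\int_{X_b}\langle J_0\Lie_{\xi_f}v,v\rangle\,\omega_X^m$. Thus $\nu$ is the moment map of the linear action, evaluated at $v$. All the terms of \eqref{eq:hEhB} are now defined.

\section{Symmetries of fibrations}\label{sec:sym}

\subsection{Faithful degenerations}

\begin{definition}\label{def:faithful}
The degeneration is \emph{faithful} if, whenever $f\in C^\infty(E)$ satisfies $\Lie_{\xi_f}J_0=0$ and $\Lie_{\xi_f}v=0$, we have $\Lie_{\xi_f}J_s=0$ for all $s$.
\end{definition}

\begin{lemma}\label{lem:killing}
If $f\in C^\infty(E)$ and $\xi_f$ is holomorphic on $X$, then $\xi_f$ preserves $\omega_X$.
\end{lemma}

\begin{proof}
The form $\gamma=\iota_{\xi_f}\omega_X+df$ vanishes on $\V$, and $d\gamma=\Lie_{\xi_f}\omega_X$ has type $(1,1)$. Hence $\gamma^{0,1}=\sum\gamma_{\bar j}\,d\bar z^j$, in coordinates $z^j$ on $B$, is $\bar\partial$-closed. Its coefficients are then holomorphic, hence constant, on each fibre. But $\gamma(Z^\sharp)=Z^\sharp f$ has fibrewise mean zero, because $f$ does and parallel transport preserves volume. So $\gamma=0$.
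\end{proof}

Let $K_b$ be the group of Hamiltonian isometries of $X_b$. A Kuranishi map \cite{SzDef} is a $K_b$-equivariant map $\Psi_b$ from a ball in the space of harmonic first-order deformations of $X_b$ to the space of compatible almost complex structures. Only its equivariance matters here.

\begin{proposition}\label{prop:ray}
If $\omega_s=\omega_X$ and $J_s|_{X_b}=\Psi_b(s\,v|_{X_b})$ for all $s$ and $b$, then the degeneration is faithful. In particular, the constant family $Y=X$ is faithful.
\end{proposition}

\begin{proof}
Let $f$ be as in Definition~\ref{def:faithful}. On $X_b$ the flow of $\xi_f$ lies in $K_b$ and fixes $v$, so it preserves $J_s|_\V$. By Lemma~\ref{lem:killing} it preserves $\Hor$, and it covers the identity of $B$. Since $\omega_X$ is of type $(1,1)$ for $J_s$, the bundle $\Hor$ is $J_s$-invariant and $J_s|_\Hor$ is the lift of the complex structure of $B$. So the flow preserves $J_s|_\Hor$ too.
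\end{proof}

\begin{example}\label{ex:MU}
Theorems~\ref{thm:1} and~\ref{thm:2} are false for general degenerations. Let $Z_0$ be the Mukai--Umemura threefold, which is K\"ahler--Einstein \cite[\S5]{DonMU}. Tian \cite[\S7]{Tian} found a deformation $Z$ without holomorphic vector fields that has a smooth test configuration with central fibre $Z_0$. Let $B$ be a curve of genus two with a hyperbolic metric, and put $Y=Z\times B$ and $X=Z_0\times B$, with the relative anticanonical polarisations. Let $\omega_X$ be the pullback of the K\"ahler--Einstein form.

Take the product of the test configuration with $B$, and pull it back by $s\mapsto s^2$. This is still a $\mathbb C^*$-equivariant degeneration, and Moser's theorem on the first factor lets us take $\omega_s=\omega_X$. Now $v=0$, so $\nu=0$. Also $\Theta=0$ and $\alpha_{WP}=0$, and $\Aut(Y,H_Y)$ and $\Aut(q)$ are discrete. Thus every hypothesis except faithfulness holds.

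However, in each adiabatic class $Y$ has a non-trivial test configuration with the smooth cscK central fibre $X$. Its Donaldson--Futaki invariant is zero. A cscK manifold with discrete automorphism group is K-stable \cite{Stoppa}, so these classes contain no cscK metric, and hence no extremal metric.
\end{example}

\subsection{Automorphisms}\label{sec:aut}
Identify $Y$ with $(M,J_s)$ for one value $s\neq0$. Let $\Aut(Y,H_Y)$ be the group of automorphisms of $(Y,H_Y)$ that cover an automorphism of $(B,L)$. It is a linear algebraic group, as it preserves the ample bundle $H_Y+kL$. Every holomorphic vector field on $Y$ descends to $B$, so its Lie algebra consists of all holomorphic vector fields with a zero.

The moduli map $q$ sends $b\in B$ to the isomorphism class of $(X_b,H|_{X_b})$, and $\Aut(q)=\{g\in\Aut(B,L):q\circ g=q\}$. The invariance condition in Theorem~\ref{thm:2} is the following.
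\begin{enumerate}[label=(I)]
\item There is a maximal compact torus $T\subset\Aut(Y,H_Y)$ that preserves $\omega_B$ and every $J_s$ and $\omega_s$. Its Lie algebra $\ft$ contains $\xi_{h_E}$ and a lift of $\xi_{h_B}$.
\end{enumerate}
From now on we assume that the degeneration is faithful, that (I) holds, and that every element of a one-parameter subgroup of $\Aut(q)$ lifts to $(Y,H_Y)$. This covers Theorem~\ref{thm:2}, and also Theorem~\ref{thm:1}, where $T$ is trivial. A superscript $T$ denotes invariant functions.

Two operators will appear in the adiabatic limit. They take values in sections of
\begin{equation}\label{eq:bundle}
\operatorname{End}\V\oplus\operatorname{Hom}(\pi^*TB,\V)\oplus\operatorname{End}\pi^*TB
\end{equation}
and are defined on $X$ by
\begin{align*}
P_Bf&=\big((\Lie_{\xi_f^\sharp}J_0)|_\V,\ 0,\ \D_Bf\big), & f&\in C^\infty(B),\\
P_Ef&=\big(\Lie_{\xi_f}v,\ \sqrt2\,(\Lie_{\xi_f}J_0)|_\Hor,\ 0\big), & f&\in C^\infty(E).
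\end{align*}
Here $\D_B$ is the operator $\D$ of $(B,\omega_B)$. Adjoints are taken using the metrics $\omega_\V$ and $\omega_B$.

\begin{proposition}\label{prop:ker}
The operators $P_B^*P_B$ and $P_E^*P_E$ are elliptic on $B$. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item if $f\in C^\infty(E)^T$ and $P_Ef=0$, then $\xi_f\in\ft$;
\item if $f\in C^\infty(B)^T$ and $P_Bf=0$, then $\xi_f\in\pi_*\ft$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $a\in C^\infty(B)$ and any vector field $\xi$ on $M$,
\[
\Lie_{a\xi}J_0=a\Lie_\xi J_0+da\otimes J_0\xi-(da\circ J_0)\otimes\xi ,
\]
and the last two terms vanish on $\V$. So the first component of $P_B$ has order one, and $P_B^*P_B$ has the principal symbol of $\D_B^*\D_B$, up to a positive constant. The first component of $P_E$ is $C^\infty(B)$-linear. The second has order one, and its symbol at a covector $\theta\ne0$ is $f\mapsto\sqrt2(\theta\otimes J_0\xi_f-(\theta\circ J_0)\otimes\xi_f)$. This is injective, which proves ellipticity.

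(i) The field $\xi_f$ is holomorphic on $X$ and preserves $v$. By faithfulness it is holomorphic on $Y$, and it has zeros. It commutes with $T$, and by Lemma~\ref{lem:killing} it is Killing for the $T$-invariant metric $(J_0,\omega_X+k\omega_B)$. So its flow and $T$ generate a compact torus in $\Aut(Y,H_Y)$, which equals $T$ by maximality.

(ii) The field $\xi_f$ is a Hamiltonian Killing field on $B$ that commutes with $\pi_*T$. The flow of $\xi_f^\sharp$ maps fibres of $X$ biholomorphically to fibres. It preserves their K\"ahler forms and lifts to $H$ by parallel transport. So the flow of $\xi_f$ lies in $\Aut(q)$, and hence in the algebraic group $G=\pi_*\Aut(Y,H_Y)$. Together with $\pi_*T$ it generates a compact torus in $G$. A surjective morphism of linear algebraic groups maps maximal tori onto maximal tori \cite[11.14]{Borel}, so this torus is $\pi_*T$.
\end{proof}

\section{Extremal metrics on the total space}\label{sec:main}

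Rescaling $s$ by $\sqrt\lambda$ multiplies $\nu$ by $\lambda$, so we may assume that $\lambda=1$. We then put $s=t=k^{-1/2}$. It suffices to find an extremal metric on $(M,J_t)$ in the class $[\omega_t]+t^{-2}[\omega_B]$ for all small $t>0$.

In this section \emph{smooth} means smooth across $t=0$, jointly in the point of $M$, in $t$, and in any further finite-dimensional parameters. The symbol $O(t^N)$ means $t^N$ times something smooth. The operator $\ddb$ is that of $J_t$.

\subsection{Expansion of the scalar curvature and of $\D$}
An \emph{adiabatic family} is a family
\[
\Omega_t=\omega'_t+t^{-2}\beta_t,
\]
where $\omega'_t$ is smooth and relatively K\"ahler for $J_t$, and $\beta_t$ is a smooth family of K\"ahler forms on $B$. With respect to the splitting of $TM$ defined by $\omega'_t$,
\begin{equation}\label{eq:block}
\Omega_t=\omega'_\V+t^{-2}(\beta_t+t^2\omega'_\Hor).
\end{equation}
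So $\Omega_t$ is K\"ahler for small $t\ne0$, and $d\mu_t=t^{2n}\Omega_t^{m+n}/(m+n)!$ is a smooth family of volume forms. We write $(\cdot,\cdot)_t$ and $\|\cdot\|_{\Omega_t}$ for the $L^2$ product and norm defined by $\Omega_t$ and $d\mu_t$.

\begin{lemma}\label{lem:smooth}
For an adiabatic family the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The inverse metric, the Levi-Civita connection and the coefficients of $\D^*\D$ are smooth. So is $\nabla(t^{-2}f)$ for $f\in C^\infty(B)$.
\item $\Scal(\Omega_t)=\Scal_\V(\omega'_t)+t^2\big(\Scal(\beta_t)+\Theta(\omega'_t,\beta_t)\big)+O(t^4)$.
\item $\|\varphi\|_2\le C\big(t^{-2}\|\D\varphi\|_{\Omega_t}+\|\varphi\|_0\big)$ for all $\varphi$, with $C$ independent of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Use real coordinates adapted to $\pi$. By \eqref{eq:block}, $g^{jl}$ is smooth, and it is $O(t^2)$ when $l$ is a base index. This proves the claim about gradients. The metric is a smooth tensor plus $t^{-2}$ times a metric on $B$. In
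\[
\Gamma^j_{ab}=\tfrac12g^{jl}(\partial_ag_{bl}+\partial_bg_{al}-\partial_lg_{ab})
\]
the singular part therefore contributes only when $l$ is a base index. So $\Gamma$ is smooth. By \eqref{eq:hess}, $\D^*\D$ is built from $J_t$, $g^{-1}$, $\Gamma$ and $d\mu_t$.

(ii) Up to a constant factor, $d\mu_t=(1+t^2\Lambda_\beta\omega'_\Hor+O(t^4))\,\omega'^m\wedge\beta^n$. Hence
\[
\Ric(\Omega_t)=\rho+\Ric(\beta)-t^2\ddb(\Lambda_\beta\omega'_\Hor)+O(t^4).
\]
Contract this with $\Lambda_{\Omega_t}=\Lambda_\V+t^2\Lambda_\beta+O(t^4)$.

(iii) By (i), the right side of \eqref{eq:hess} is a smooth family of second-order operators. Its symbol $(\theta\circ J_t)^{\otimes2}-\theta^{\otimes2}$ is non-zero for $\theta\neq0$, also at $t=0$. Apply (E2). Finally, the norm of a covariant $2$-tensor in a fixed metric is at most $Ct^{-2}$ times its norm in $\Omega_t$.
\end{proof}

Write $A=\D\varphi$ in blocks. Let $A_{\V\V}$ and $A_{\V\Hor}$ be the vertical parts of $A|_\V$ and $A|_\Hor$, and let $A_{\Hor\Hor}$ be the horizontal part of $A|_\Hor$. Define a section of \eqref{eq:bundle} by
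\[
\bD_t\varphi=\big(A_{\V\V},\ \sqrt2\,t\,A_{\V\Hor},\ A_{\Hor\Hor}\big).
\]
Since $A$ is symmetric, \eqref{eq:block} gives
\begin{equation}\label{eq:isom}
\langle\D\varphi,\D\psi\rangle_{\Omega_t}=\langle\bD_t\varphi,\bD_t\psi\rangle .
\end{equation}
The right side is computed with $\omega'_\V$ and $\beta_t+t^2\omega'_\Hor$, which are smooth and non-degenerate at $t=0$.

\begin{lemma}\label{lem:blocks}
Suppose that $\omega'_0=\omega_X$ and $\beta_0=\omega_B$, and let $\D_\V$ be the fibrewise operator of $X$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\varphi_t$ is smooth, then $\bD_t\varphi_t=(\D_\V\varphi_0,0,0)+O(t)$.
\item If $f\in C^\infty(B)$, then $\bD_t(t^{-2}f)=P_Bf+O(t)$.
\item If $f\in C^\infty(E)$ and $\omega'_t=\omega_t+O(t^2)$, then $\bD_tf=tP_Ef+O(t^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:block}, the Hamiltonian field of a smooth function is $\xi+O(t^2)$, where $\xi$ is its fibrewise Hamiltonian field. Since $\xi$ is vertical and $\pi$ is holomorphic, $\Lie_\xi J_t$ takes values in $\V$. This gives (i).

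In (iii) we have $\xi=\xi_f+O(t^2)$ by (D2), and $(\Lie_{\xi_f}J_t)|_\V=t\Lie_{\xi_f}v+O(t^2)$.

In (ii) the Hamiltonian field of $t^{-2}f$ is $\xi_f^\sharp+O(t)$, and $\Lie_{\xi_f^\sharp}J_0$ preserves $\V$ and covers $\D_Bf$.
\end{proof}

\subsection{The rescaled equation}\label{sec:rescaled}
Adding $f\in C^\infty(E)$ to the potential would change the fibrewise scalar curvature by a term quadratic in $f$. We avoid this by moving through cscK metrics.

\begin{lemma}\label{lem:chi}
For $f\in C^\infty(E)^T$ there are $\chi(f),w(f)\in C^\infty(M)^T$, smooth in finite-dimensional families of $f$, such that $\chi(\sigma f)=\sigma f+O(\sigma^2)$, $w(0)=0$, and
\[
\Scal_\V\big(\omega_t+\ddb(\chi(f)+t\,w(f)),J_t\big)=\widehat S+O(t^2).
\]
\end{lemma}

\begin{proof}
Let $\phi_\tau$ be the flow of $-\frac12J_0\xi_f=\frac12\nabla_\V f$, which is holomorphic on each fibre of $X$. Put $\chi(f)=\int_0^1\phi_\tau^*f\,d\tau$. On each fibre $\frac d{d\tau}\phi_\tau^*\omega_X=\ddb\phi_\tau^*f$, so $\omega_X+\ddb\chi(f)=\phi_1^*\omega_X$ there.

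This form is fibrewise cscK, and the kernels of its fibrewise Lichnerowicz operators have constant dimension. By Lemma~\ref{lem:first}, the function $\partial_t|_0\Scal_\V(\omega_t+\ddb\chi(f),J_t)$ is orthogonal to these kernels. Let $w(f)$ be its image under the fibrewise Green operator, which is smooth by (E1). By \eqref{eq:lin}, adding $t\,w(f)$ cancels the term of order $t$. Finally, $w(0)=0$ by \eqref{eq:nu}.
\end{proof}

For $u\in C^\infty(M)^T$ with $\omega_B+\ddb u_B>0$, put
\[
\Phi(t,u)=t^{-2}u_B+\chi(u_E)+t\,w(u_E)+t^2u_R,\qquad
\Omega(t,u)=\omega_t+t^{-2}\omega_B+\ddb\Phi(t,u).
\]
This is an adiabatic family, with $\beta_t=\omega_B+\ddb u_B$.

Next we parametrise the holomorphy potentials. The elements of $\ft$ are Killing fields with zeros, both for $\omega_t+k\omega_B$ and, after projection, for $\omega_B$. So $\zeta\in\ft$ has Hamiltonians $a_t(\zeta)$ for $\omega_t$ and $a_B(\zeta)$ for $\omega_B$. We normalise them to have mean zero against $\omega_X^m\wedge\omega_B^n$. Choose a complement $\ft'$ to the subspace $\ft_\V\subset\ft$ of vertical fields, and let $\bar\ft=\mathbb R\oplus\ft_\V\oplus\ft'$. For $\eta=(c,\zeta,\zeta')\in\bar\ft$ and an invariant function $\Phi$, put
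\[
h_t(\Phi,\eta)=c+a_t(\zeta+t^2\zeta')+a_B(\zeta')-\tfrac12\big(J_t(\zeta+t^2\zeta')\big)\Phi .
\]
This is a Hamiltonian of $\zeta+t^2\zeta'$ for $\omega_t+t^{-2}\omega_B+\ddb\Phi$, so it is a holomorphy potential. It is smooth when $\Phi=\Phi(t,u)$, because the vertical field $J_t\zeta$ annihilates $u_B$.

The map $h_0(\eta)=c+a_0(\zeta)+a_B(\zeta')$ is injective. Moreover $a_0(\zeta)\in C^\infty(E)$: it is constant in horizontal directions, so its fibrewise mean is constant, hence zero. By (I) and Proposition~\ref{prop:ker},
\begin{equation}\label{eq:contains}
h_0(\bar\ft)\ \text{ contains }\ h_B,\ h_E,\ (\ker P_B)^T\ \text{ and }\ (\ker P_E)^T .
\end{equation}

For $x=(u,\eta)\in C^\infty(M)^T\times\bar\ft$ define
\[
F(t,x)=t^{-2}\big(\Scal\Omega(t,u)-\widehat S\big)-h_t(\Phi(t,u),\eta)\in C^\infty(M)^T .
\]
By Lemmas~\ref{lem:smooth}(ii) and~\ref{lem:chi}, $F$ is smooth across $t=0$ when $x$ varies in a finite-dimensional family.

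If $u\in C^\infty(R)^T$, then Lemma~\ref{lem:smooth}(ii), \eqref{eq:WP} and \eqref{eq:nu} give
\[
F(0,u,\eta)=h_B+h_E-h_0(\eta)+\big(\tfrac12r+\Theta_R-\D_\V^*\D_\V u\big).
\]
By \eqref{eq:contains} and the invertibility of $\D_\V^*\D_\V$ on $C^\infty(R)$, there is $x^0=(u^0,\eta^0)$ with $u^0\in C^\infty(R)^T$ and $F(0,x^0)=0$.

\subsection{Linearisation}
Define the linear map
\[
\G:C^\infty(M)^T\times\bar\ft\to C^\infty(M)^T,\qquad \G\dot x=\partial_\sigma|_0F(0,x^0+\sigma\dot x).
\]
A \emph{path} will mean a polynomial $x(t)=(u(t),\eta(t))$ with $x(0)=x^0$. Along a path we write $\Phi_t=\Phi(t,u(t))$, $\Omega_t=\Omega(t,u(t))$ and $h_t(\eta)=h_t(\Phi_t,\eta)$. The family $\Omega_t$ satisfies the hypothesis of Lemma~\ref{lem:blocks}, and $h_t(\eta)=h_0(\eta)+O(t)$.

Let $\dot x=(f,\dot\eta)$ and $\dot\Phi_t=\partial_\sigma|_0\Phi(t,u(t)+\sigma f)$. Then $\dot\Phi_t$ is $t^{-2}f_B$ plus a smooth function. By \eqref{eq:lin},
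\[
\partial_\sigma|_0F(t,x(t)+\sigma\dot x)
=-t^{-2}\D^*\D\dot\Phi_t-h_t(\dot\eta)+\tfrac12\big\langle\nabla F(t,x(t)),\nabla\dot\Phi_t\big\rangle .
\]
The left side is $\G\dot x+O(t)$. The last term is $O(t)$, since $F(t,x(t))=O(t)$ and $\nabla\dot\Phi_t$ is smooth. Thus, along every path,
\begin{equation}\label{eq:key}
\G\dot x=-t^{-2}\D^*\D\dot\Phi_t-h_t(\dot\eta)+O(t).
\end{equation}

\begin{proposition}\label{prop:onto}
The map $\G$ is surjective.
\end{proposition}

\begin{proof}
Take the constant path, for which all parts of Lemma~\ref{lem:blocks} apply. Write $\G f=\G(f,0)$. We have
\[
\dot\Phi_t=t^{-2}f_B+f_E+t\dot w+t^2f_R,\qquad \dot w=\partial_\sigma|_0w(\sigma f_E).
\]
By \eqref{eq:key} and \eqref{eq:isom}, for every function $\psi$,
\begin{equation}\label{eq:weak}
(\G f,\psi)_0=-\lim_{t\to0}\ t^{-2}\int_M\langle\bD_t\dot\Phi_t,\bD_t\psi\rangle\,d\mu_t .
\end{equation}
We evaluate this limit in three cases, using Lemma~\ref{lem:blocks}.

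\emph{The fibres.} If $f=f_R$, then $\G f=-\D_\V^*\D_\V f$.

\emph{The base.} For any $f$ we have $\bD_t\dot\Phi_t=P_Bf_B+O(t)$. Taking $\psi\in C^\infty(B)$ gives $p_B\G f=-P_B^*P_Bf_B$.

\emph{The bundle $E$.} If $f=f_E$, then
\[
\bD_t\dot\Phi_t=t\big(P_Ef+(\D_\V\dot w,0,0)\big)+O(t^2).
\]
The limit \eqref{eq:weak} is finite for $\psi=\dot w$, so $\Lie_{\xi_f}v+\D_\V\dot w$ is orthogonal to $\D_\V\dot w$. The flow of $\xi_f$ consists of fibrewise holomorphic isometries, so $\Lie_{\xi_f}v$ inherits the orthogonality (D3) from $v$. Hence $\D_\V\dot w=0$. Taking $\psi\in C^\infty(E)$ now gives $p_E\G f=-P_E^*P_Ef$.

By the first case, the image of $\G$ contains $C^\infty(R)^T$. It also contains $h_0(\bar\ft)$, and hence the invariant kernels of $P_E$ and $P_B$, by \eqref{eq:contains}. The operators $P_E^*P_E$ and $P_B^*P_B$ are self-adjoint, elliptic and $T$-equivariant, so their images complement their kernels among invariant sections. For $f\in C^\infty(E)^T$ we have $\G f\equiv-P_E^*P_Ef$ modulo $C^\infty(R)^T$, so the image of $\G$ contains $C^\infty(E)^T$. The second case then shows that it contains $C^\infty(B)^T$.
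\end{proof}

\subsection{Approximate solutions}

\begin{corollary}\label{cor:approx}
For every $N\geq1$ there is a path with $F(t,x(t))=O(t^N)$.
\end{corollary}

\begin{proof}
The constant path works for $N=1$. Suppose that $F(t,x(t))=t^Ne+O(t^{N+1})$, and choose $\dot x$ with $\G\dot x=-e$. Taylor's formula for the smooth function $(t,\sigma)\mapsto F(t,x(t)+\sigma\dot x)$ gives
\[
F(t,x(t)+t^N\dot x)=t^N(e+\G\dot x)+O(t^{N+1})=O(t^{N+1}).\qedhere
\]
\end{proof}

\subsection{Solution to the non-linear equation}
Fix a path. From now on $t>0$ is small, and constants $C$ may depend on the path but not on $t$.

\begin{proposition}\label{prop:gap}
If $\varphi\in C^\infty(M)^T$ is orthogonal to $h_t(\bar\ft)$ for $(\cdot,\cdot)_t$, then
\[
\|\varphi\|_0\le Ct^{-2}\|\D\varphi\|_{\Omega_t}.
\]
\end{proposition}

\begin{proof}
Otherwise there are a sequence $t\to0$ and such functions $\varphi_t$ with $\|\varphi_t\|_0=1$ and $t^{-2}\|\D\varphi_t\|_{\Omega_t}\to0$. By Lemma~\ref{lem:smooth}(iii) they are bounded in $L^2_2$. So a subsequence converges in $L^2$ to an invariant function $\varphi_0\neq0$.

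Let $e\in C^\infty(M)^T$, and write $e=\G\dot x$ by Proposition~\ref{prop:onto}. Pairing \eqref{eq:key} with $\varphi_t$ gives
\[
|(e,\varphi_t)_t|\le t^{-2}\|\D\varphi_t\|_{\Omega_t}\,\|\D\dot\Phi_t\|_{\Omega_t}+Ct .
\]
The norm $\|\D\dot\Phi_t\|_{\Omega_t}$ is bounded, by Lemma~\ref{lem:blocks}(i) and (ii). Hence $(e,\varphi_0)_0=0$ for all invariant $e$, so $\varphi_0=0$. This is a contradiction.
\end{proof}

Fix an integer $p>m+n$, so that $L^2_p$ is an algebra of H\"older continuous functions. Define
\[
A_t:(L^2_{p+4})^T\times\bar\ft\to(L^2_p)^T,\qquad A_t(\varphi,\eta)=-\D^*\D\varphi-h_t(\eta).
\]

\begin{lemma}\label{lem:inverse}
The map $A_t$ has a right inverse $G_t$ with $\|G_t\|\le Ct^{-a}$, where $a$ depends only on $p$.
\end{lemma}

\begin{proof}
We first show that for all $\varphi$ and all $l\ge0$
\begin{equation}\label{eq:ell}
\|\varphi\|_{l+2}\le Ct^{-a_l}\big(\|\D^*\D\varphi\|_{l-2}+\|\varphi\|_0\big),\qquad a_l=2^{l+2}.
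\end{equation}
The case $l=0$ follows from Lemma~\ref{lem:smooth}(iii) and $\|\D\varphi\|^2_{\Omega_t}\le C\|\D^*\D\varphi\|_{-2}\|\varphi\|_2$. Suppose that \eqref{eq:ell} holds for $l$, and let $Z$ be a fixed vector field. The commutator $[\D^*\D,Z]$ has order at most four and smooth coefficients. Applying \eqref{eq:ell} to $Z\varphi$ therefore gives
\[
\|Z\varphi\|_{l+2}\le Ct^{-a_l}\big(\|\D^*\D\varphi\|_{l-1}+\|\varphi\|_{l+2}\big).
\]
Bound the last term by \eqref{eq:ell}, and let $Z$ run over finitely many fields spanning $TM$. This proves the case $l+1$.

By Proposition~\ref{prop:gap}, the invariant kernel of $\D^*\D$ is exactly $h_t(\bar\ft)$. So any $e\in(L^2_p)^T$ is $A_t(\varphi,\eta)$ for a unique pair with $\varphi$ orthogonal to $h_t(\bar\ft)$. Here $-h_t(\eta)$ is the orthogonal projection of $e$, so $|\eta|\le C\|e\|_0$ because $h_0$ is injective. Proposition~\ref{prop:gap} gives $\|\varphi\|_0\le Ct^{-4}\|e\|_0$. Now \eqref{eq:ell} gives the claim with $a=a_{p+2}+4$.
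\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:1} and~\ref{thm:2}]
Put $N=2a+2$ and take a path as in Corollary~\ref{cor:approx}. For $y=(\varphi,\eta)\in(L^2_{p+4})^T\times\bar\ft$ define
\[
\N_t(y)=\Scal(\Omega_t+\ddb\varphi)-\widehat S-h_t\big(\Phi_t+\varphi,\ t^2\eta(t)+\eta\big).
\]
Then $\N_t(0)=t^2F(t,x(t))=O(t^N)$. By \eqref{eq:lin}, the derivative of $\N_t$ at $0$ is $A_t$ plus the operator $\frac12\langle\nabla\N_t(0),\nabla\varphi\rangle$, whose norm is at most $Ct^N$.

Let $K=\Omega_t^{-1}\ddb\varphi$. The metric $\Omega_t+\ddb\varphi$ has inverse $(1+K)^{-1}\Omega_t^{-1}$ and Ricci form $\Ric(\Omega_t)-\ddb\log\det(1+K)$. By Lemma~\ref{lem:smooth}(i), $\N_t(y)$ is therefore a smooth function of $t$, the point of $M$, $\eta$ and the $4$-jet of $\varphi$, for $y$ in a ball independent of $t$. So the second derivative of $\N_t$, as a map to $L^2_p$, is uniformly bounded on a fixed ball. There $Q_t=\N_t-\N_t(0)-A_t$ satisfies $Q_t(0)=0$ and
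\[
\|Q_t(y)-Q_t(y')\|_p\le C\big(t^N+\|y\|+\|y'\|\big)\|y-y'\| .
\]

Consider the map
\[
e\longmapsto-\N_t(0)-Q_t(G_te)
\]
on the ball $\|e\|_p\le t^{2a+1}$ in $(L^2_p)^T$. On this ball $\|G_te\|\le Ct^{a+1}$, so the map has Lipschitz constant at most $Ct$. It sends $0$ to a point of norm at most $Ct^{2a+2}$. For small $t$ it is thus a contraction of the ball, and its fixed point $e$ satisfies $\N_t(G_te)=0$.

Write $G_te=(\varphi,\eta)$. The function $\varphi$ has H\"older continuous fourth derivatives and solves a fourth-order elliptic equation, so it is smooth. The scalar curvature of $\Omega_t+\ddb\varphi$ is a Hamiltonian of an element of $\ft$. Hence this is an extremal metric on $(M,J_t)\cong Y$, in the class $c_1(H_Y)+kc_1(L)$ with $k=t^{-2}$. In the setting of Theorem~\ref{thm:1} we have $\ft=0$, and the metric is cscK.
\end{proof}

\end{document}
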